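# Quenches in initially coupled Tomonaga-Luttinger liquids: beyond the squeezed initial state

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider $N$ Tomonaga-Luttinger liquids with arbitrary sound velocities, prepared in a coupled ground state and then left to evolve independently. For two liquids, Ruggiero, Calabrese, Foini and Giamarchi derived the leading decay of correlations from a squeezed initial state. They left open whether such a state also describes the dynamics for a cosine coupling. We show that in general it does not, already at leading order. At the Luther-Emery point we determine the exact exponential and algebraic factors of multipoint vertex correlations, in an explicit window of charges. The decay rates are trigonometric functions of the charges, whereas a squeezed state makes them quadratic. For a cosine of any strength we prove that, for almost all post-quench parameters, the rates grow at most linearly with the charges. For quadratic couplings we obtain all rates and power laws, with any number of massive and massless modes.

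## 1 Introduction

Quantum quenches in one dimension are among the few non-equilibrium problems where field theory gives detailed predictions for experiments. For a single Tomonaga-Luttinger liquid (TLL), a gapped initial state leads to exponential decay of vertex operators [1], and a critical one leads to power laws [2,3].

Tunnel-coupled condensates and spinful fermions involve several fields. Unequal velocities then produce several light cones [4,5]. Ruggiero, Calabrese, Foini and Giamarchi [6] treated two liquids by representing the initial state as a squeezed state with one massive and one massless mode. Their conformal method gives the leading decay, but in general misses the accompanying power laws. For a quadratic coupling, they obtained the form of those power laws separately by a Bogoliubov calculation. For an interacting coupling, such as the cosine produced by tunnelling, the squeezed form is an assumption, whose validity they left open.

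There are reasons to question it. Sotiriadis [7] expressed the decay rate of a single boson as a formal series in all the cumulants of the initial state. Cardy [8] argued that deformations of a boundary state lead to observable-dependent temperatures. Neither work evaluates these effects for a cosine. At the Luther-Emery point, Iucci and Cazalilla [9] solved the quench for the one vertex operator that is a fermion bilinear, and found agreement with the conformal picture. A single rate cannot test the squeezed form, however, because its effective mass is a free parameter.

### 1.1 Goal and main results

Our aim is to compute the correlations without assuming that the initial state is squeezed. There are three results.

1. For any quadratic coupling of $N$ liquids, we find every multipoint vertex correlation up to a constant amplitude, Eqs. (14)–(16). This contains the main formulas of [6], together with all power laws.
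2. For a cosine at the Luther-Emery point, we prove the same asymptotic formula with the non-Gaussian rate (17). The post-quench velocities and Luttinger parameters are arbitrary, subject to a window on the charges. In the protocol of [6], this gives an example where a ratio of correlation lengths equals $1/4$, while the squeezed state predicts $1/9$.
3. For a cosine with arbitrary parameters, we bound the decay rate by a function linear in the charge, Eq. (24). The failure of the squeezed state is therefore not special to the solvable point.

The second and third results are the main advance. Fredholm determinants have been used before for Luttinger liquids with prescribed distributions of right and left movers [10]. Here the initial mass entangles the two chiralities. We analyze the resulting determinant by adapting the operator proof of the Szegő-Widom theorem [11], with a position-dependent shift of the momentum contour.

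### 1.2 Organization of the paper

Section 2 defines the quench. Section 3 rewrites the correlations as static expectation values. Section 4 states the results and compares them with [6], and Section 5 concludes. The three results are proved in Appendices A, B and C.

## 2 Setting of the problem

We work in the thermodynamic limit. The evolution is generated by

$$H=\sum_{i=1}^N\frac{u_i}{2\pi}\int dx\Big[K_i(\nabla\theta_i)^2+\frac{\pi^2}{K_i}n_i^2\Big],\qquad[\theta_i(x),n_j(x')]=i\delta_{ij}\delta(x-x').\tag{1}$$

The initial state is the ground state of

$$H_0=\frac1{2\pi}\int dx\,\big[\nabla\theta^TA\,\nabla\theta+\pi^2n^TBn\big]+V,\tag{2}$$

where $A$ and $B$ are real positive definite matrices. We call the choice $A=\mathrm{diag}(u_iK_i)$, $B=\mathrm{diag}(u_i/K_i)$ the *decoupling quench*. It only switches off $V$, and for $N=2$ it is the protocol of [6].

We consider two couplings,

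$$V_{\rm quad}=\frac1{2\pi}\int dx\,\theta^TG\theta,\qquad V_{\cos}=-g\int dx\,\cos\phi,\quad\phi=d\cdot\theta,\tag{3}$$

with $G\ge0$, $g>0$ and $d\in\mathbb R^N\setminus\{0\}$. Tunnelling between two tubes corresponds to $d=(1,-1)$. We write $b=d^TBd$. The *Luther-Emery point* is defined by

$$ABd=c^2d,\qquad b=4c.\tag{4}$$

The first condition makes $\phi$ a normal mode with velocity $c$. The second gives $\cos\phi$ scaling dimension one. At this point we take the continuum limit at fixed gap $M$, and set $m=M/c$.

The observables are

$$C=\Big\langle\prod_a e^{i\alpha_a\cdot\theta(x_a,t)}\Big\rangle,\qquad\alpha_a\in\mathbb R^N.\tag{5}$$

As an ultraviolet cutoff, fields in observables are smeared with a smooth, even, compactly supported function $\rho\ge0$ of unit integral.

### 2.1 Notation for the massless modes

Let the columns of $E$ be a basis of the directions left free by $V$, namely $\ker G$ or $d^\perp$. Define $\kappa$, $R$ and the positive definite matrix $\Gamma$ by

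$$\kappa=E^TB^{-1}E,\qquad R=\kappa^{-1}E^TB^{-1},\qquad\Gamma\kappa^{-1}\Gamma=E^TAE.\tag{6}$$

The matrix $\Gamma$ plays the role of the Luttinger parameter of the massless modes. We assume the neutrality condition $E^T\sum_a\alpha_a=0$, without which $C$ vanishes.

## 3 Operators' dynamics and initial state

### 3.1 Fronts

Following [7], we use d'Alembert's solution

$$\theta_i(x,t)=\frac12\sum_\pm\theta_i(x\pm u_it)+\frac{\pi}{2K_i}\int_{x-u_it}^{x+u_it}dy\,n_i(y).\tag{7}$$

Let $y_1<\dots<y_J$ be the distinct points among the $x_a\pm u_it$. We call them *fronts*. Then

$$C=\Big\langle e^{i\int dy\,(h\cdot\theta+\delta\cdot n)}\Big\rangle,\qquad h=\sum_je_j\,\rho(y-y_j),\qquad\nabla\delta=\pi\sum_j\tilde e_j\,\rho(y-y_j).\tag{8}$$

A point $x_a\pm u_it$ adds $\alpha_{a,i}/2$ to the $i$-th component of the charge $e_j$ of its front. It adds $\mp\alpha_{a,i}/(2K_i)$ to that of $\tilde e_j$.

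The function $\delta(y)$ has compact support. Between $y_j$ and $y_{j+1}$ it has a plateau of height $\delta_j=\pi\sum_{l\le j}\tilde e_l$ and length $\ell_j=y_{j+1}-y_j$. The operator in (8) shifts $\theta$ by $\delta$, so it shifts the pinned phase $\phi$ by

$$\chi(y)=d\cdot\delta(y),\qquad\chi_j=d\cdot\delta_j .$$

### 3.2 Quadratic coupling

The ground state is Gaussian. Its symmetrized mixed correlations vanish, and in momentum space

$$\langle\theta\theta^T\rangle_p=\frac\pi2W_p^{-1},\qquad\langle nn^T\rangle_p=\frac{W_p}{2\pi},\qquad W_pBW_p=G+p^2A,\quad W_p\ge0.\tag{9}$$

Appendix A shows that

$$W_p=W_0+|p|\,R^T\Gamma R+O(p^2),\qquad W_p^{-1}=\frac{E\Gamma^{-1}E^T}{|p|}+O(1).\tag{10}$$

This expansion includes the mixing of massive and massless modes that is dropped in the conformal calculation of [6].

### 3.3 Luther-Emery point

The identity $ER+Bdd^T/b=1$ gives the canonical decomposition

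$$\theta=E\Theta+\frac{Bd}{b}\,\phi,\qquad n=R^Tn_\Theta+d\,n_\phi.\tag{11}$$

Since $RBd=0$, the term $n^TBn$ contains no cross product. Under (4) neither does the gradient term, because $E^TABd=0$. The ground state is thus a product of two factors. The field $\Theta$ is Gaussian with $W_p=|p|\Gamma$. The field $\phi$ is a sine-Gordon field with Luttinger parameter $c/b=1/4$.

With $\eta=h^TBd/b$, the contribution of $\phi$ to (8) is

$$Z=\Big\langle e^{i\int dy\,(\eta\phi+\chi n_\phi)}\Big\rangle.\tag{12}$$

We use the standard equivalence [12] of this sine-Gordon model with a free Dirac fermion. Its one-particle Hamiltonian is $cD$, with $D=\hat k\sigma_z+m\sigma_x$ and $\hat k=-i\partial_y$. Its chiral densities are $\varrho_\pm=\nabla\phi/4\pi\mp n_\phi$.

Suppose that $\int\eta=0$, a restriction removed in Appendix B.4. The exponent in (12) is then $i\int(\beta_+\varrho_++\beta_-\varrho_-)$, with the compactly supported functions

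$$\beta_\pm=\beta_0\mp\chi/2,\qquad\beta_0(y)=-2\pi\int_{-\infty}^y\eta .$$

Let $\beta=\mathrm{diag}(\beta_+,\beta_-)$, and let $P$ project on the negative spectrum of $D$. Then

$$Z=\det{}_{\mathrm{Ran}P}\big(Pe^{i\beta}P\;e^{-iP\beta P}\big).\tag{13}$$

This is the usual overlap of Slater determinants, with the last factor subtracting the mean densities. It holds in the continuum because $[\beta,P]$ is Hilbert-Schmidt [13].

## 4 Correlation functions

### 4.1 Vertex operators

Fix the ordered list of charges $(e_j,\tilde e_j)$ and let $\ell=\min_j\ell_j\to\infty$. The ratios of the $\ell_j$ are unrestricted. Both solvable cases obey

$$\boxed{\;C=\big[\mathcal A+o(1)\big]\prod_{j<l}|y_j-y_l|^{\nu_{jl}}\;\exp\Big(-\sum_jF_j\,\ell_j\Big)\;}\tag{14}$$

where $\mathcal A$ does not depend on the positions, and

$$\nu_{jl}=\tfrac12\big(e_j^TE\Gamma^{-1}E^Te_l+\tilde e_j^TR^T\Gamma R\,\tilde e_l\big).\tag{15}$$

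**Result 1.** For any quadratic coupling, Eq. (14) holds with $\mathcal A>0$ and

$$F_j=\frac1{4\pi}\,\delta_j^TW_0\,\delta_j.\tag{16}$$

**Result 2.** At the Luther-Emery point, suppose that all $|\chi_j|<2\pi$. Then Eq. (14) holds with

$$\boxed{\;F_j=F(\chi_j),\qquad F(\chi)=m\sin^2\frac\chi4\;}\tag{17}$$

The amplitude $\mathcal A$ is real analytic in the charges throughout this window, and it is nonzero whenever all $|\chi_j|<\pi$. Under a common rescaling of the $\alpha_a$, it can therefore vanish only at isolated values in the window.

The proofs are in Appendices A and B. A light cone is crossed when two fronts exchange order. Points exactly on a light cone are also covered, because coinciding fronts are merged in (8).

The exponents (15) depend neither on the strength of the coupling nor on which of the two couplings is used. The rates depend on both.

### 4.2 Two-point functions

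Consider $C_2(x,t)=\langle e^{i\alpha\cdot[\theta(x,t)-\theta(0,t)]}\rangle$ with $x>0$. The profile $\delta$ is odd about $y=x/2$. To the right of this point, before smearing, its $i$-th component equals $\pi\alpha_i/2K_i$ on the interval from $\max(u_it,x-u_it)$ to $x+u_it$, and vanishes elsewhere.

For two tubes, the lengths of these intervals and of their overlap are

$$L_i=\min(x,2u_it),\qquad L_{12}=\min\big(x,(u_1+u_2)t\big)-\min\big(x,|u_1-u_2|t\big).\tag{18}$$

The functions $C_2^\pm$ of [6] correspond to $d=(1,-1)$ and $\alpha=(1,\pm1)$.

A quadratic coupling with gap $m_0$ has $G=m_0^2dd^T/b$ and $W_0=m_0dd^T/b$. Result 1 gives

$$\sum_jF_j\ell_j=\frac{\pi m_0}{8b}\Big[\frac{L_1}{K_1^2}+\frac{L_2}{K_2^2}\mp\frac{2L_{12}}{K_1K_2}\Big],\tag{19}$$

which reproduces the five regimes of [5,6].

At the Luther-Emery point, with $\omega_i=\pi/(8K_i)$, Result 2 gives instead

$$\sum_jF_j\ell_j=2m\big[L_1\sin^2\omega_1+L_2\sin^2\omega_2\mp2L_{12}\sin\omega_1\sin\omega_2\cos(\omega_1\mp\omega_2)\big].\tag{20}$$

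This holds whenever $K_1^{-1}+K_2^{-1}<4$. The amplitude is guaranteed to be nonzero when $K_1^{-1}+K_2^{-1}<2$, which includes all post-quench parameters $K_i>1$.

The algebraic factor is simple for a decoupling quench of $N$ tubes with distinct velocities and a connected quadratic tunnelling network. There $E=(1,\dots,1)^T$, and

$$\kappa=\sum_i\frac{K_i}{u_i},\qquad\Gamma^2=\kappa\sum_iu_iK_i,\qquad v=\frac\Gamma\kappa,\qquad R_i=\frac{K_i}{u_i\kappa}.$$

The product in (14) becomes, up to a constant,

$$\prod_ix^{-2\nu^-_{ii}}\;{\prod_{i,j,\pm}}'\,\Big|1-\frac{x^2}{(u_i\pm u_j)^2t^2}\Big|^{-\nu_{ij}^\pm},\qquad\nu^\pm_{ij}=\frac{\alpha_i\alpha_j}{8\Gamma}\Big(1\mp\frac{v^2}{u_iu_j}\Big).\tag{21}$$

Here $i,j$ label tubes, and the prime omits factors with $u_i\pm u_j=0$. For $N=2$ this agrees with the Bogoliubov form in Appendix C of [6], whose coefficients it identifies as $a_{ij}^2=v^2/(u_iu_j)$. Our $\Gamma$ is twice the one used there.

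### 4.3 Derivative operators

Equation (7) implies

$$n_i(x,t)=\frac12\sum_{s=\pm}\Big[n_i+\frac{sK_i}\pi\nabla\theta_i\Big](x+su_it).$$

At large separations only the terms proportional to $|p|$ in the covariances of $n$ and $\nabla\theta$ contribute. The Fourier transform of $|p|$ is $-1/(\pi x^2)$, so (10) gives

$$\langle n_i(x,t)n_j(0,t)\rangle=-\frac1{8\pi^2}\sum_{s,s'=\pm}\frac{(R^T\Gamma R)_{ij}+ss'K_iK_j(E\Gamma^{-1}E^T)_{ij}}{(x+su_it-s'u_jt)^2}+O(r^{-4}),\tag{22}$$

where $r$ is the smallest of the four distances. The same formula holds at the Luther-Emery point, where the fermionic part decays exponentially. The leading density correlations therefore cannot distinguish this state from a squeezed one.

### 4.4 A cosine with arbitrary parameters

We now drop both conditions (4), and regularize the cosine by smearing its argument with $\rho$. Writing $|\chi|=2\pi k+r$ with integer $k\ge0$ and $0\le r<2\pi$, define

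$$\bar F(\chi)=m_*\Big[k+1-\cos\frac r4\Big]\le\frac{m_*|\chi|}{2\pi},\qquad m_*=8\sqrt{\frac{g\langle\cos\phi\rangle}{\pi b}}.\tag{23}$$

**Result 3.** Fix $A,B,d,g$, the velocities $u_i$ and the ratio $x/t>0$. For Lebesgue almost every choice of the $K_i$ and $\alpha_i$,

$$\liminf_{t\to\infty}\frac{-\ln|C_2(x,t)|}{t}\le\sum_j\bar F(\chi_j)\frac{\ell_j}t\le\frac{m_*}2\sum_i\frac{|d_i\alpha_i|}{K_i}\min\Big(\frac xt,2u_i\Big).\tag{24}$$

The proof is in Appendix C. In any Gaussian state, $\ln|C_2|$ is exactly quadratic in $\alpha$. A squeezed state with a nonzero rate thus violates (24) at large charge, however its parameters are chosen. Physically, the cosine can absorb a large shift by creating solitons, whose cost is only proportional to their number.

### 4.5 Particular limits

**Same velocities.** Take the decoupling quench with $d=(1,-1)$, $u_1=u_2$ and $K_1^{-1}+K_2^{-1}=4$. Conditions (4) then hold. Put $q=(K_2-K_1)/(K_2+K_1)$, and let $\xi_\pm$ be the correlation lengths of $C_2^\pm$ inside the light cone.

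The function $C_2^+$ has two plateaus of length $x$ with $|\chi|=2\pi|q|$. For $0<|q|<1/2$, Result 2 gives $\xi_+^{-1}=2m\sin^2(\pi q/2)$, with nonzero amplitude.

The function $C_2^-$ is the correlator of a fermion bilinear. For pointlike operators it was computed in Eq. (32) of [9], which gives $\xi_-^{-1}=2m$. This agrees with the limit $\chi\to2\pi$ of (17). Hence

$$\frac{\xi_-}{\xi_+}=\sin^2\frac{\pi q}2\quad\text{(cosine)},\qquad\frac{\xi_-}{\xi_+}=q^2\quad\text{(squeezed state, Eq. (19))}.\tag{25}$$

No adjustable mass enters these ratios. For $K_1=3/8$ and $K_2=3/4$ they equal $1/4$ and $1/9$.

The discrepancy also follows from Result 2 alone. For $0<|q|<1/4$, doubling the charge in $C_2^+$ multiplies its rate by $4\cos^2(\pi q/2)$, while any Gaussian state gives $4$.

**Large Luttinger parameters.** For post-quench $K_i\gg1$ all the $\chi_j$ are small. Equation (20) then reduces to the form (19), with relative corrections of order $K_i^{-2}$. The squeezed state is thus the leading term of an expansion in the charges, which does not improve at large distance or time.

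## 5 Conclusions

For quadratic couplings and at the Luther-Emery point, vertex correlations split into two factors. The algebraic one is fixed by the massless modes. The exponential one is fixed by the cost of shifting the pinned phase by a finite amount. That cost probes the whole potential, which is why an effective mass is not enough to describe a cosine.

Two limitations remain. The exact rate (17) is established only under (4) and for $|\chi|<2\pi$. In particular, we have no exact rate for a cosine decoupling quench with $u_1\ne u_2$. Away from (4) we have only the bound (24), which allows an exceptional set of post-quench parameters of measure zero.

## A Calculations for a quadratic coupling

In the variables $(\pi B)^{-1/2}\theta$, the Hamiltonian $H_0$ describes unit-mass oscillators with squared frequency matrix $\Omega_p^2=B^{1/2}(G+p^2A)B^{1/2}$. This gives (9), with $W_p=B^{-1/2}\Omega_pB^{-1/2}$.

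By Rellich's theorem [14], the eigenvalues and eigenvectors of $\Omega_p^2$ can be chosen analytic in $p^2$ near zero. The columns of $Q=B^{-1/2}E\kappa^{-1/2}$ are an orthonormal basis of $\ker\Omega_0^2$. On this subspace the first-order perturbation is

$$p^2Q^TB^{1/2}AB^{1/2}Q=p^2(\kappa^{-1/2}\Gamma\kappa^{-1/2})^2.$$

The massless branches therefore contribute

$$|p|^{\pm1}\big[Q(\kappa^{-1/2}\Gamma\kappa^{-1/2})^{\pm1}Q^T+O(p^2)\big]$$

to $\Omega_p^{\pm1}$. Both this bracket and the contribution of the massive branches are analytic in $p^2$. This proves (10), and also the error term in (22).

Insert (9) into (8) and separate the term $W_0$:

$$\ln C=-\frac1{4\pi}\int dy\,\delta^TW_0\delta-\frac14\sum_{j,l}\int_0^\infty dp\,\hat\rho(p)^2\cos p(y_j-y_l)\Big[e_j^TW_p^{-1}e_l+\tilde e_j^T\frac{W_p-W_0}{p^2}\tilde e_l\Big].$$

The first term is $-\sum_jF_j\ell_j$ plus a constant. The bracket equals $2\nu_{jl}/p$ plus a bounded function. The bounded part gives a constant for $j=l$, and tends to zero for $j\ne l$ by the Riemann-Lebesgue lemma.

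Neutrality and $\sum_j\tilde e_j=0$ imply $\sum_{j,l}\nu_{jl}=0$. The remaining part is therefore

$$\sum_{j<l}\nu_{jl}\int_0^\infty\frac{dp}p\,\hat\rho(p)^2\big[1-\cos p(y_j-y_l)\big]=\sum_{j<l}\nu_{jl}\ln|y_j-y_l|+\text{const}+o(1).$$

This proves Result 1.

## B Calculations at the Luther-Emery point

Result 1, applied to $\Theta$ with charges $E^Te_j$ and $R\tilde e_j$, gives the algebraic factor in (14). It remains to show that $Z\,e^{\sum_jF(\chi_j)\ell_j}$ converges, and to study its limit.

### B.1 Scalar form and contour shift

Put $k=m\sinh\vartheta$. The negative-energy spinor of $D$ is $(f_+,-f_-)$, where

$$f_\pm(k)=\frac{e^{\mp\vartheta/2}}{\sqrt{2\cosh\vartheta}}.$$

These functions are analytic for $|\mathrm{Im}\,k|<m$. On smaller strips they are bounded, and all their derivatives are $O(k^{-2})$.

Identifying $\mathrm{Ran}P$ with $L^2(\mathbb R)$, Eq. (13) becomes $Z=\det(Te^{-T_1})$, with

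$$T=\sum_\pm f_\pm(\hat k)\,e^{i\beta_\pm}f_\pm(\hat k),\qquad T_1=i\sum_\pm f_\pm(\hat k)\,\beta_\pm f_\pm(\hat k).$$

Let $\mu(y)=-m\sin(\chi(y)/4)$ and $w(y)=\int_{-\infty}^y\mu$. Since $\chi(y)$ interpolates monotonically between plateau values, $|\chi(y)|<2\pi$ and $\max|\mu|<m$. For each configuration $w$ is bounded. The determinant is therefore unchanged if every operator $Y$ is replaced by $\tilde Y=e^wYe^{-w}$.

From now on define $\vartheta$ by $m\sinh\vartheta=k+i\mu(y)$, with $k$ real and $|\mathrm{Im}\,\vartheta|<\pi/2$. Set

$$\lambda=i\beta_0+\ln\cosh(\vartheta+i\chi/2)-\ln\cosh\vartheta,\qquad\lambda_1=i\beta_0+\frac{i\chi}2\tanh\vartheta.\tag{B1}$$

With $f_\pm$ evaluated at $k+i\mu$, one has $\sum_\pm f_\pm^2e^{i\beta_\pm}=e^\lambda$ and $i\sum_\pm f_\pm^2\beta_\pm=\lambda_1$.

The principal logarithms in (B1) are smooth. Indeed, $\mathrm{Im}\,\vartheta$ lies between $0$ and $-\chi/4$, and equals $-\chi/4$ when $\mathrm{Re}\,\vartheta=0$. Thus $\vartheta+i\chi/2$ has imaginary part of modulus less than $\pi$, and meets the imaginary axis only at $i\chi/4$. Since $|\chi/4|<\pi/2$, its hyperbolic cosine avoids $(-\infty,0]$.

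As $k\to\pm\infty$, both $\lambda$ and $\lambda_1$ equal $i\beta_0\pm i\chi/2+O(k^{-2})$. Hence the integral $I(\chi)=\int\frac{dk}{2\pi}(\lambda-\lambda_1)$ converges. By Cauchy's theorem it is insensitive to small changes of $\mu$, so

$$I'(\chi)=\frac i2\int\frac{dk}{2\pi}\big[\tanh(\vartheta+i\chi/2)-\tanh\vartheta\big]=-\frac{m\sin(\chi/2)}{4\pi}\int\frac{d\vartheta}{\cosh(\vartheta+i\chi/2)}.$$

The last contour passes between the poles at $\vartheta+i\chi/2=\pm i\pi/2$, and the integral equals $\pi$. Using $I(0)=0$, we obtain

$$I(\chi)=-m\sin^2(\chi/4)=-F(\chi).\tag{B2}$$

### B.2 Operators localized at the fronts

Fix any sequence of configurations with the given charges and $\ell\to\infty$. Let $S_j$ be the translation by $y_j$.

Let $\mathcal B$ be the Banach algebra of bounded operator sequences $Y$ such that each $S_j^{-1}YS_j$ converges strongly, together with its adjoint. Call the limits $Y^{(j)}$. Let $\mathcal N$ consist of the sequences

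$$Y=\sum_jS_jY^{(j)}S_j^{-1}+o(1),$$

where the $Y^{(j)}$ are trace class and the error tends to zero in trace norm.

Multiplication by a fixed trace-class operator turns strong convergence into trace-norm convergence. Hence $\mathcal N$ is an ideal of $\mathcal B$, closed in the supremum of the trace norm. For $j\ne l$, $S_j^{-1}S_l\to0$ weakly, so products of terms from different fronts vanish in trace norm. For $Y\in\mathcal N$ it follows that

$$\mathrm{Tr}\,Y\to\sum_j\mathrm{Tr}\,Y^{(j)},\qquad\det(1+Y)\to\prod_j\det(1+Y^{(j)}).\tag{B3}$$

We write $\equiv$ for equality modulo $\mathcal N$, and $\langle y\rangle=(1+y^2)^{1/2}$. Since $(1+\partial_y)^{-1}\langle y-y_j\rangle^{-1}$ is Hilbert-Schmidt,

$$\|Y\|_1\le\text{const}\,\big\|\langle y-y_j\rangle(1+\partial_y)Y\big\|_{\rm HS}.\tag{B4}$$

Call a smooth function $\sigma(y,k)$ a *step symbol* if it has three properties:

- It is independent of $y$ outside the smeared fronts.
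- Near each $y_j$ it is a fixed function of $(y-y_j,k)$.
- It is bounded with all its derivatives, and those involving $\partial_k$ are $O(\langle k\rangle^{-2})$.

The functions $\beta_\pm$, $f_\pm(k+i\mu(y))$, $\lambda$ and $\lambda_1$ are step symbols. So are their products and exponentials. Define $\mathrm{Op}(\sigma)$ by $\mathrm{Op}(\sigma)e^{iky}=\sigma(y,k)e^{iky}$. It belongs to $\mathcal B$, as is seen from

$$\mathrm{Op}(\sigma)=\sigma(-\infty,\hat k)+\int dz\,\mathbf 1_{y>z}\,\partial_z\sigma(z,\hat k).$$

We need three relations.

**(a) For step symbols, $\mathrm{Op}(\sigma)\mathrm{Op}(\sigma')\equiv\mathrm{Op}(\sigma\sigma')$.**

Write $\partial_y\sigma'=\sum_j\int\frac{dp}{2\pi}e^{ip(y-y_j)}g_j(p,k)$. Each $g_j$ is a Schwartz function of $p$, uniformly in $k$. The difference of the two sides has symbol $\sum_jr_j$, where

$$r_j(y,k)=\int\frac{dp}{2\pi}\,e^{ip(y-y_j)}\,\frac{\sigma(y,k+p)-\sigma(y,k)}{ip}\,g_j(p,k).$$

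The difference quotient and its derivatives are $O(\langle p\rangle^2\langle k\rangle^{-2})$. Two integrations by parts in $p$ give, uniformly along the sequence,

$$|r_j|+|\partial_yr_j|\le\text{const}\,\langle y-y_j\rangle^{-2}\langle k\rangle^{-2}.$$

At fixed $(y-y_j,k)$, $r_j$ is eventually constant along the sequence. Equation (B4) and dominated convergence prove (a).

**(b) For $f=f_\pm$, one has $e^wf(\hat k)e^{-w}\equiv\mathrm{Op}\big(f(k+i\mu(y))\big)$.**

Let $\check f(r)$ be the convolution kernel of $f(\hat k)$, with $r=y-y'$. The difference of the two sides has kernel

$$r\check f(r)\,\Xi(y,r),\qquad\Xi=\frac{e^{w(y)-w(y-r)}-e^{\mu(y)r}}r.$$

Choose $\max|\mu|<\mu_1<\mu_2<m$. The function $r\check f$ is the Fourier transform of $if'$. After multiplication by $e^{\mu_2|r|}$, it and its derivative are therefore square integrable.

The function $\Xi$ and its first derivatives are $O(e^{\mu_1|r|})$. They vanish unless the segment from $y'$ to $y$ meets a smeared front. So the $L^2(dy')$ norms of the kernel and of its $y$-derivative decay exponentially with the distance from $y$ to the nearest front.

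Split the kernel smoothly in $y$ at the midpoints between fronts. In the frame of its own front, each piece converges pointwise. Equation (B4) and dominated convergence prove (b).

**(c) With $L=\mathrm{Op}(\lambda)$, one has $\mathrm{Op}(e^\lambda)e^{-L}\equiv1$.**

This follows from (a) and the identity

$$\mathrm{Op}(e^\lambda)e^{-L}-1=\int_0^1ds\,\big[\mathrm{Op}(e^{s\lambda}\lambda)-\mathrm{Op}(e^{s\lambda})L\big]e^{-sL}.$$

### B.3 Asymptotics of the determinant

Relations (a)–(c) give $\tilde Te^{-L}\equiv1$ and $\tilde T_1\equiv\mathrm{Op}(\lambda_1)$.

The symbol $\lambda-\lambda_1$ has compact support in $y$, and it is $O(\langle k\rangle^{-2})$ together with its $y$-derivative. By (B4) the corresponding operator is trace class. By (B2) its trace is $-\int dy\,F(\chi(y))$.

We now use the identity $\det(e^Ye^{-Y'})=e^{\mathrm{Tr}(Y-Y')}$, valid for bounded operators with trace-class difference. It gives

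$$Z=\det(\tilde Te^{-L})\;e^{\mathrm{Tr}[\mathrm{Op}(\lambda_1)-\tilde T_1]}\;e^{-\int dy\,F(\chi(y))}.\tag{B5}$$

The first two factors converge by (B3), to limits independent of the chosen sequence. The last integral is $\sum_jF(\chi_j)\ell_j$ plus a constant. This proves (14) with the rate (17).

### B.4 The amplitude

*Analyticity.* Freeze $\mu$ at its value for given real charges, and let the charges vary in a small complex neighbourhood. The determinant is analytic in them, $\lambda$ remains a step symbol, and all the estimates above are uniform. The limit is analytic by Vitali's theorem.

*Absence of zeros.* Suppose all $|\chi_j|<\pi$. The logarithms in (B1) are then smooth also for $\mu=0$, so we may use this choice throughout. By (B3) and (B5), the amplitude can vanish only if some single-front operator $T^{(j)}$ has a kernel. In that case there is $\psi\ne0$ with $P\psi=\psi$ and $Pe^{i\beta}\psi=0$, where $\beta$ now has a single step.

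Define $\Psi=e^{-\tau D}\psi$ for $\tau<0$ and $\Psi=e^{-\tau D}e^{i\beta}\psi$ for $\tau>0$. Because of the gap, $\Psi\in L^2(\mathbb R^2)$. With $\mathcal D=\partial_\tau+i\partial_y$, its components satisfy $\mathcal D\Psi_-=-m\Psi_+$ and $\mathcal D\overline{\Psi}_+=-m\overline{\Psi}_-$. Therefore

$$\mathcal D(\overline\Psi_+\Psi_-)=-m|\Psi|^2\qquad(\tau\ne0).$$

On crossing $\tau=0$ upwards, $\overline\Psi_+\Psi_-$ is multiplied by $e^{i\chi(y)}$. To cancel this jump, set $z=y-i\tau$ and

$$\Phi(z)=\exp\int\frac{dy'}{2\pi}\,\chi(y')\Big[\frac1{y'-z}-\frac{y'}{1+y'^2}\Big].$$

This function has the following properties:

- It obeys $\mathcal D\Phi=0$ for $\tau\ne0$, and jumps by the factor $e^{-i\chi}$.
- Its argument is $\pm\frac12$ times the Poisson integral of $\chi$. Hence $\mathrm{Re}\,\Phi>0$.
- It grows at most as $|z|^\gamma$, with $\gamma=|\chi(\infty)-\chi(-\infty)|/2\pi<1$.

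Thus $\mathcal D(\Phi\overline\Psi_+\Psi_-)=-m\Phi|\Psi|^2$ holds distributionally on the whole plane. Test this against a smooth nonnegative cutoff equal to one for $|z|<\Lambda$ and zero for $|z|>2\Lambda$. Taking real parts gives

$$m\iint_{|z|<\Lambda}\mathrm{Re}\,\Phi\,|\Psi|^2\le\text{const}\,\Lambda^{\gamma-1}\|\Psi\|_2^2\longrightarrow0.$$

So $\Psi=0$, a contradiction.

*Nonzero total charge.* If $\eta_0=\int\eta\ne0$, insert the smeared operator $e^{-i\eta_0\phi}$ at an additional distant front. The result just proved applies to the enlarged configuration.

Send this front to infinity first. By clustering in the gapped vacuum, it only multiplies $Z$ by $\langle e^{-i\eta_0\phi}\rangle$. This number is real by symmetry, and its square is the amplitude of two fronts with $\chi=0$. It is therefore nonzero and analytic in $\eta_0$. Dividing by it completes the proof of Result 2.

## C Calculations for a general cosine

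We define the ground state on a ring, with a small mass for every field. The ring is then made infinite and the mass is removed. The estimates below survive these limits. The regularized ground-state functional $\Psi_0[\theta]$ is positive, even and translation invariant.

Take the profiles $h,\delta$ of $C_2$, put $X=\int h\cdot\theta$, and define

$$\mathcal Z(s)=\Big\langle e^{i\int(s\,h\cdot\theta+\delta\cdot n)}\Big\rangle=\int D\theta\;\Psi_0[\theta-\delta/2]\,\Psi_0[\theta+\delta/2]\,e^{isX}.\tag{C1}$$

For $s>0$, this is $C_2$ with $(K_i,\alpha_i)$ replaced by $(sK_i,s\alpha_i)$. We first bound $\mathcal Z(0)$, and then show that $s$ almost never affects the rate.

### C.1 The shift alone

The number $\mathcal Z(0)$ is the normalized Euclidean path integral over fields that jump by $\delta(y)$ at $\tau=0$. The action is

$$S=S_0-g\iint\cos\phi,\qquad S_0=\frac1{2\pi}\iint\big[\dot\theta^TB^{-1}\dot\theta+\nabla\theta^TA\nabla\theta\big],$$

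with derivatives taken separately in the two half-planes.

Shift the field by any decaying configuration $\theta_c$ with the same jump, and apply Jensen's inequality. Terms odd in the fluctuating field average to zero. With $g_*=g\langle\cos\phi\rangle$ and $\phi_c=d\cdot\theta_c$, this gives

$$-\ln\mathcal Z(0)\le S_0[\theta_c]+g_*\iint\big[1-\cos(\rho*\phi_c)\big].\tag{C2}$$

Choose $\theta_c=E\Theta_c+Bd\,\phi_c/b$, with

$$\Theta_c=\tfrac12\,\mathrm{sgn}(\tau)\,e^{-|\tau|/\sqrt t}\,R\delta(y),\qquad\phi_c=\sum_j\big(\rho*\mathbf 1_{[y_j,y_{j+1}]}\big)(y)\,\phi_j(\tau).$$

Here $\phi_j$ is compactly supported and jumps by $\chi_j$ at $\tau=0$.

The time derivatives of $\Theta_c$ and $\phi_c$ do not mix, because $E^Td=0$. The term in $\dot\Theta_c$ and all spatial gradients cost $O(\sqrt t)$. The right side of (C2) is therefore

$$\sum_j\ell_j\int d\tau\Big[\frac{\dot\phi_j^2}{2\pi b}+g_*(1-\cos\phi_j)\Big]+O(\sqrt t).$$

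This is the energy functional of a Josephson junction with a phase discontinuity [15]. Completing the square shows that a monotone stretch has infimal cost $\frac{m_*}4\int|\sin(\phi/2)|\,|d\phi|$.

For $\chi_j=2\pi k+r\ge0$, let $\phi_j$ go from $0$ to $-r/2$, jump to $2\pi k+r/2$, and return to $0$. The infimal cost is $\bar F(\chi_j)$. Negative $\chi_j$ follow by reflection. Hence

$$-\ln\mathcal Z(0)\le\sum_j\bar F(\chi_j)\,\ell_j+o(t).\tag{C3}$$

### C.2 The factor $e^{isX}$

By (C1), $\varphi(s)=\mathcal Z(s)/\mathcal Z(0)$ is the characteristic function of a symmetric probability distribution. For real $z$, the Cauchy-Schwarz inequality gives $\mathcal Z(iz)\le\langle e^{-zX}\rangle$.

Next we use Gaussian domination [16],

$$\langle e^{-zX}\rangle\le e^{z^2\langle X^2\rangle_0/2},$$

where the subscript denotes $g=0$. To see this, expand $e^{g\iint\cos\phi}$ as a positive combination of exponentials $e^{iY}$, with $Y$ linear in $\phi$. Each term satisfies

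$$|\langle e^{-zX+iY}\rangle_0|=e^{z^2\langle X^2\rangle_0/2}\,\langle e^{iY}\rangle_0.$$

The same expansion shows that $g_*\ge0$.

Since $\int h=0$, we have $\langle X^2\rangle_0=O(\ln t)$. Together with (C3), this gives

$$\ln\varphi(iz)\le\text{const}\,(t+z^2\ln t).$$

The function $\ln\varphi(iz)$ is convex in $z$ and vanishes at zero. Comparing $z=2$ with $z=\sqrt{t/\ln t}$ yields $\ln\varphi(2i)=O(\sqrt{t\ln t})$.

In the strip $0\le\mathrm{Im}\,s\le2$, the function $\ln|\varphi|$ is subharmonic and bounded above by $\ln\varphi(2i)$. By symmetry, $\varphi(i)\ge1$. The Poisson inequality at $s=i$ then reads

$$0\le\ln\varphi(i)\le\int_{-\infty}^{\infty}\frac{\ln|\varphi(s)|\,ds}{4\cosh(\pi s/2)}+\frac12\ln\varphi(2i).$$

As $|\varphi|\le1$ on the real axis, we conclude that

$$\int_{-\infty}^\infty\frac{\big|\ln|\varphi(s)|\big|}{\cosh(\pi s/2)}\,ds=O\big(\sqrt{t\ln t}\big).$$

By Fatou's lemma, $\liminf_{t\to\infty}t^{-1}\big|\ln|\varphi(s)|\big|=0$ for almost every $s$. Combined with (C3), this proves the first inequality in (24) almost everywhere on each ray $(sK_i,s\alpha_i)$. Fubini's theorem extends it to almost all $(K_i,\alpha_i)$.

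The second inequality follows from (23) and

$$\sum_j|\chi_j|\,\ell_j\le\pi\sum_i\frac{|d_i\alpha_i|}{K_i}\min(x,2u_it).$$

This proves Result 3.
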